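\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Vg}{\mathrm{vol}_g}
\newcommand{\Harm}{\mathrm{Harm}^1(M)}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Conf}{\mathscr{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the vortex motion law on surfaces]
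{A short proof of the motion law for\\ Ginzburg-Landau vortices
of vector fields on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat flow of the Ginzburg-Landau energy
\[
 F_\eps(u)=\int_M\Big(\frac12|Du|^2+\frac1{4\eps^2}(1-|u|^2)^2\Big)\Vg
\]
of tangent vector fields on a closed oriented surface $M$. Canevari and
Segatti showed that, for well-prepared data and in the limit $\eps\to0$,
the vortices follow the gradient flow of the renormalized energy of Ignat
and Jerrard until they collide. We give a short proof of this theorem. It
rests on one Gronwall inequality for the energy with weight
$1+\phi/|\log\eps|$, where $\phi$ is a quadratic polynomial near each
predicted vortex position. It needs no product estimate, no space-time
compactness and no regularity theory uniform in $\eps$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Result}

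An ordered material on a curved substrate, such as a nematic film on a
colloidal particle, can be forced by topology alone to contain point
defects. Let $(M,g)$ be a closed, connected, oriented surface with
Levi-Civita connection $D$, Gauss curvature $\kappa$ and Euler
characteristic $\chi(M)$. By the Poincar\'e-Hopf theorem, $M$ carries no
continuous unit vector field unless $\chi(M)=0$. The energy
\[
 F_\eps(u):=\int_M e_\eps(u)\,\Vg,\qquad
 e_\eps(u):=\frac12|Du|^2+V_\eps(u),\qquad
 V_\eps(u):=\frac{(1-|u|^2)^2}{4\eps^2},
\]
replaces the constraint $|u|=1$ with a penalty. As $\eps\to0$, the defects
reappear as points where the energy concentrates, called vortices.

The static theory is due to Ignat \& Jerrard \cite{IJ}, who extended the
planar results of Bethuel, Brezis \& H\'elein \cite{BBH}. Let $i$ be the
rotation by $\pi/2$ in $TM$, and let $\PP$ be the $L^2$-projection onto the
space $\Harm$ of harmonic $1$-forms. The \emph{current} and the
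\emph{vorticity} of a vector field $u$ are
\[
 j(u):=(Du,iu),\qquad \omega(u):=\dd j(u)+\kappa\Vg,
\]
and we call $\PP j(u)$ its \emph{flux}. Throughout the paper we fix
$n\ge1$ and degrees $\bd\in\{\pm1\}^n$ with $\sum_k d_k=\chi(M)$. Let
$\Conf\subset M^n$ be the set of $n$-tuples of distinct points, and put
$\mu_\ba:=2\pi\sum_k d_k\delta_{a_k}$ for $\ba\in\Conf$. A \emph{canonical
harmonic field} for $\ba$ is a unit vector field $u_*$ of class $W^{1,1}$
with $\omega(u_*)=\mu_\ba$ and $\dd^*j(u_*)=0$. The fluxes of these fields
form a set $\LL(\ba,\bd)\subset\Harm$. If $u_*$ has flux $\xi$, then
$j(u_*)$ is determined by $(\ba,\xi)$, and so is the \emph{renormalized
energy}
\begin{equation}\label{Wdef}
 W(\ba,\bd,\xi):=\lim_{s\to0}\Big(\frac12
 \int_{\{\min_k\dist(\cdot,a_k)>s\}}|j(u_*)|^2\,\Vg+\pi n\log s\Big).
\end{equation}
Ignat \& Jerrard proved that $W$ is the $\Gamma$-limit of
\[
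 E_\eps(u):=F_\eps(u)-\pi n|\log\eps|-n\gamma ,
\]
where $\gamma$ is the core energy of \cite{BBH}; see
Section~\ref{ssec:static}.

We are concerned with the rescaled heat flow
\begin{equation}\label{flow}
 \frac1{|\log\eps|}\partial_tu_\eps-\Delta_gu_\eps
 +\frac1{\eps^2}(|u_\eps|^2-1)u_\eps=0,\qquad u_\eps(0)=u_\eps^0,
\end{equation}
where $\Delta_g=-D^*D$. In the plane, its vortices move by the gradient
flow of the renormalized energy. This was proved by Lin \cite{Lin} and by
Jerrard \& Soner \cite{JS}. Sandier \& Serfaty \cite{SSflow} gave a
variational proof, and Kurzke \& Spirn \cite{KS} a quantitative one. Chen
\& Sternberg \cite{ChS} treated complex-valued maps on simply connected
surfaces. For vector fields, the curvature and the flux enter the motion
law. This case is the main theorem of Canevari \& Segatti \cite{CS}, who
also studied an extrinsic model in \cite{CS2}. Our purpose is to give a
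simpler proof of the theorem of \cite{CS}.

Let $\ba^0\in\Conf$ and $\xi^0\in\LL(\ba^0,\bd)$. Vector fields $u^0_\eps$
of class $H^1$ are \emph{well prepared} if, for some $p\in(1,2)$,
\begin{gather}
 \omega(u_\eps^0)\to\mu_{\ba^0}\ \text{in }W^{-1,p}(M),\quad
 E_\eps(u^0_\eps)\le W(\ba^0,\bd,\xi^0)+o(1),\quad
 |u^0_\eps|\le1,\label{data}\\
 \PP j(u^0_\eps)\to\xi^0.\label{dataflux}
\end{gather}

\begin{mainthm}\label{main}
The problem
\begin{equation}\label{ode}
 \ba'=-\frac1\pi\nabla_\ba W(\ba,\bd,\xi),\qquad
 \xi\in\LL(\ba,\bd),\qquad (\ba,\xi)(0)=(\ba^0,\xi^0)
\end{equation}
has a unique maximal solution with $\xi$ continuous. It is smooth on its
interval of existence $[0,T^*)$, and $T^*$ is the first collision time:
if $T^*<\infty$, then $\min_{k\ne l}\dist(a_k(t),a_l(t))\to0$ as
$t\to T^*$.

Let $u_\eps$ solve \eqref{flow} with well-prepared data. Then, as
$\eps\to0$,
\begin{gather*}
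 \omega(u_\eps(t))\to2\pi\sum_{k=1}^nd_k\delta_{a_k(t)}
 \quad\text{in }W^{-1,p}(M)\text{ for every }p\in(1,2),\\
 \PP j(u_\eps(t))\to\xi(t),\qquad
 E_\eps(u_\eps(t))\to W(\ba(t),\bd,\xi(t)),
\end{gather*}
uniformly for $t$ in compact subsets of $[0,T^*)$.
\end{mainthm}

As in \cite{CS}, the gradient $\nabla_\ba W$ is taken with $\xi$ varying
continuously in $\LL(\ba,\bd)$; see Section~\ref{ssec:ode}. Our statement
differs from \cite[Theorem~1]{CS} in two details.

First, the data in \cite{CS} are described as a recovery sequence for
$W(\ba^0,\bd,\xi^0)$, but only \eqref{data} is displayed. Condition
\eqref{dataflux} is empty in genus zero and cannot be omitted in positive
genus. It costs no generality, because the conclusion fails whenever
\eqref{data} holds and \eqref{dataflux} does not (Remark~\ref{rk:flux}).
Second, the $H^1$ regularity in time asserted in \cite{CS} holds on every
compact subinterval of $[0,T^*)$, since $(\ba,\xi)$ is smooth. It has to be
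read in this local sense, because $\pi\int_0^t|\ba'|^2$ equals the decrease
of $W$, which is unbounded when a dipole collapses.

The proof in \cite{CS} follows the scheme of \cite{SSflow}. It constructs
the vortex paths by space-time compactness, and bounds their speed by
extending the product estimate of \cite{SSprod} to surfaces. It identifies
the force through a clearing-out lemma, strong convergence away from the
vortices, and estimates on second derivatives of the Green function. We use
none of these. We start from the solution of \eqref{ode} and consider
\[
 H_\eps(t):=E_\eps(u_\eps(t))
 +\frac1{|\log\eps|}\int_M\phi(t,\cdot)\,e_\eps(u_\eps(t))\,\Vg .
\]
If $u_\eps(t)$ has vortices at $\bb$ and $E_\eps(u_\eps(t))$ exceeds $W$ by
$\Sigma$, our choice of $\phi$ gives
$H_\eps\ge\Sigma+|\bb-\ba(t)|^2-o(1)$. We show that
$H_\eps'\le CH_\eps+o(1)$ by completing a square at a fixed time. For this
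we need the force only up to an error $O(\Sigma)$. We obtain it by testing
the stress tensor with a vector field that is conformal near the vortices,
so that the Dirichlet energy of the cores drops out. The only results we
quote from Ginzburg-Landau theory are static: those of \cite{IJ}, on which
\cite{CS} also relies, and the lower bound for one vortex in a planar disc.

Several ingredients are borrowed. The localized energy identity and the
stress tensor are the basic tools of \cite{Lin,JS}. Controlling the stress
by the energy excess, and closing the argument with Gronwall's lemma, come
from work on Schr\"odinger vortices \cite{CJ,LX,JSp2}. The closest argument
is that of Kurzke \& Spirn \cite{KS} for the planar heat flow. The linear
part of our weight is the test function in their lower bound for the
kinetic energy, which they combine with a separate, time-averaged estimate
for the positions. Here one inequality does both jobs. Weighted and
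relative energies are used in a similar spirit in \cite{J,FLS}. Smaller
debts are noted where they occur.

\section{Preliminary Material}

\subsection{Notation}

We write $L:=|\log\eps|$ and omit $\Vg$ from integrals. The pointwise
scalar product is $(\cdot,\cdot)$, while $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ refer to $L^2(M)$. We give $M^n$ the product metric, and for a
vector field $Y$ on $M$ we put $Y(\bb):=(Y(b_1),\dots,Y(b_n))$. The space
$W^{-1,p}$ is the dual of $W^{1,p/(p-1)}$. The symbol $o(1)$ refers to
$\eps\to0$ with the other parameters fixed, and $o_r(1)$ denotes a quantity
independent of $\eps$ that vanishes as $r\to0$. Subsequences are not
relabelled.

The Hodge decomposition in Lebesgue spaces \cite{Sc} gives, by duality,
\begin{equation}\label{hodge}
 \|\beta\|_{L^p}\le C_p\big(\|\dd\beta\|_{W^{-1,p}}
 +\|\dd^*\beta\|_{W^{-1,p}}+\|\PP\beta\|\big)
\end{equation}
for $1$-forms $\beta\in L^p$ and $1<p<\infty$.

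\subsection{Differential identities}

For a smooth vector field $u$, define
\begin{gather*}
 f_\eps(u):=-\Delta_gu+\eps^{-2}(|u|^2-1)u,\\
 S_\eps(u)(X,Y):=(D_Xu,D_Yu)-e_\eps(u)\,(X,Y).
\end{gather*}
Thus \eqref{flow} reads $\partial_tu_\eps=-Lf_\eps(u_\eps)$. For a
symmetric $2$-tensor $S$ we write $S:DX:=\sum_lS(\tau_l,D_{\tau_l}X)$,
where $\{\tau_1,\tau_2\}$ is an orthonormal frame. For every smooth vector
field $X$,
\begin{align}
 \dd^*j(u)&=(f_\eps(u),iu),\label{idcurrent}\\
 (f_\eps(u),D_Xu)+\dv\big(S_\eps(u)(X,\cdot)\big)
 &=S_\eps(u):DX+\kappa\,j(u)(iX).\label{idstress}
\end{align}
If $u$ solves \eqref{flow} and $\psi(t,x)$ is a smooth function, then
\begin{equation}\label{idenergy}
 \frac{\dd}{\dd t}\int_M\psi\,e_\eps(u)
 =\int_M\partial_t\psi\,e_\eps(u)-L\int_M\psi\,|f_\eps(u)|^2
 +L\langle f_\eps(u),D_{\nabla\psi}u\rangle .
\end{equation}
These identities are checked in Appendix~\ref{app}.

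For fixed $\eps$ and $H^1$ data with $|u^0_\eps|\le1$, standard parabolic
theory gives a unique solution $u_\eps\in C([0,\infty);H^1)$ of
\eqref{flow}, which is smooth for $t>0$. The maximum principle gives
$|u_\eps|\le1$, and \eqref{idenergy} with $\psi=1$ shows that
$F_\eps(u_\eps(t))$ is non-increasing.

\subsection{Static results}\label{ssec:static}

For a map $w$ from the disc $\{|z|<r\}$ to $\CC$, let
\[
 \bar F_\eps(w;r):=\int_{\{|z|<r\}}
 \Big(\frac12|\dd w|^2+\frac{(1-|w|^2)^2}{4\eps^2}\Big)\dd x\,\dd y .
\]
The core energy $\gamma$ is the limit as $\eps\to0$ of
$\min\bar F_\eps(w;1)-\pi L$, where the minimum is taken over maps with
$w(z)=z$ on the unit circle. We quote three results.

\begin{theorem}[{\cite[Theorem~2.1 and Proposition~2.4]{IJ}}]\label{lattice}
There is a lattice $\LL_0\subset\Harm$ such that $\LL(\ba,\bd)$ is a
translate of $\LL_0$ for every $\ba\in\Conf$. Canonical harmonic fields are
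smooth away from the points $a_k$. The quantity
$W(\ba,\bd,\xi)-\frac12\|\xi\|^2$ does not depend on $\xi$ and is
continuous in $\ba\in\Conf$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.5, Corollary~8.3 and
Proposition~9.1]{IJ}}]\label{gamma}
Let $u_\eps$ be $H^1$ vector fields with $E_\eps(u_\eps)\le C$. Along a
subsequence, $\omega(u_\eps)$ converges in $W^{-1,p}(M)$, for every
$p\in(1,2)$, to a measure $2\pi\sum_lq_l\delta_{x_l}$ with $q_l\in\Z$ and
$\sum_l|q_l|\le n$. If this measure is $\mu_\ba$ with $\ba\in\Conf$, then
along a further subsequence
\[
 \PP j(u_\eps)\to\xi\in\LL(\ba,\bd)\qquad\text{and}\qquad
 \liminf_{\eps\to0}E_\eps(u_\eps)\ge W(\ba,\bd,\xi).
\]
\end{theorem}

\begin{theorem}[{\cite{AP}; see also \cite{CJ,JSp1}}]\label{disc}
Let $w_\eps\in H^1(\{|z|<r\};\CC)$. Suppose that
$\dd(\dd w_\eps,iw_\eps)\to\pm2\pi\delta_0$ in the norm dual to
$W^{1,\infty}_0$. Then
\[
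 \liminf_{\eps\to0}\Big(\bar F_\eps(w_\eps;r)-\pi\log\frac r\eps\Big)
 \ge\gamma .
\]
\end{theorem}

Theorem~\ref{disc} is the planar $\Gamma$-liminf inequality without
boundary conditions, in the case of one vortex at the centre of a disc.

\section{The renormalized energy and its gradient}\label{sec:W}

\subsection{A local formula}

Fix $\bar\ba\in\Conf$ and $\bar\xi\in\LL(\bar\ba,\bd)$. Choose disjoint
neighbourhoods $U_k$ of the points $\bar a_k$, with positively oriented
isothermal coordinates $z\colon U_k\to\{|z|<3\}$ centred at $\bar a_k$. In
these coordinates $g=\lambda^2|\dd z|^2$. We identify configurations near
$\bar\ba$ with points of $\CC^n$, so that $\bar\ba=0$, and set
\[
 K:=\{\bb\colon|b_k|\le1\text{ for all }k\}.
\]
Distances such as $|z-b_k|$ and $|\bb-\ba|$, and the product denoted by a
dot, are Euclidean. For $\bb\in K$ and $r\le1$, let
\[
 B_r(b_k):=\{|z-b_k|<r\}\subset U_k,\qquad
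 N_r:=M\setminus\bigcup_kB_r(b_k).
\]

Fix a radial function $\zeta\in C_c^\infty(\{|z|<1\})$ equal to $1$ near
$0$. Given $\bb\in K$ and $v\in T_\bb M^n=\CC^n$, define a vector field by
\begin{equation}\label{Xdef}
 X:=\zeta(z-b_k)\big(v_k-c_k(z-b_k)\big)\ \text{ in }U_k,\qquad
 c_k:=\partial_{v_k}\log\lambda(b_k),
\end{equation}
and by $X:=0$ elsewhere. It is conformal near each $b_k$. Since $\dv X$ is
the Euclidean divergence plus $2X(\log\lambda)$, we have
\begin{equation}\label{Xprop}
 X(\bb)=v,\qquad\dv X(b_k)=0,\qquad\|DX\|_{L^\infty}\le C_0|v|,
\end{equation}
where $C_0$ is independent of $\bb\in K$ and $v$.

\begin{prop}\label{prop:W}
For $\bb\in K$ there are canonical harmonic fields $u_\bb$, with currents
$J_\bb:=j(u_\bb)$, such that
\[
 \Xi(\bb):=\PP J_\bb\qquad\text{and}\qquad W(\bb):=W(\bb,\bd,\Xi(\bb))
\]
are smooth in $\bb$, and $\Xi(\bar\ba)=\bar\xi$. If $X$ is given by
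\eqref{Xdef} and $S_\bb:=J_\bb\otimes J_\bb-\frac12|J_\bb|^2g$, then
\begin{align}
 \frac12\int_{N_r}|J_\bb|^2
 &=W(\bb)-\pi\sum_k\log\big(r\lambda(b_k)\big)+o_r(1),\label{Wchart}\\
 \int_{N_r}\big(S_\bb:DX+\kappa J_\bb(iX)\big)
 &=-(\nabla W(\bb),v)+o_r(1).\label{Wforce}
\end{align}
\end{prop}

\begin{proof}
\setcounter{step}{0}
The $L^2$ product of $1$-forms and the property of being co-closed are
conformally invariant. In $U_k$ we may therefore use the Euclidean metric
for both.

\begin{step}[Moving the vortices]
The form $\alpha:=\zeta\,\dd\arg z$ is co-closed, and
$\dd\alpha=2\pi\delta_0-m$ for a smooth, rotation invariant $2$-form $m$
with compact support in $\{|z|<1\}$. Let $\alpha_\bb$ and $m_\bb$ be equal
to $d_k\alpha(z-b_k)$ and $d_km(z-b_k)$ in $U_k$, and to zero elsewhere.
Let $\iota_v$ denote contraction with the constant vector $v_k$ in $U_k$,
and let $\partial_v$ be the derivative in $\bb$ in the direction $v$.
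Cartan's formula gives, in the sense of distributions,
\begin{equation}\label{cartan}
 \partial_vm_\bb=-\dd\iota_vm_\bb,\qquad
 \partial_v\alpha_\bb=-\iota_v(\mu_\bb-m_\bb)-\dd\iota_v\alpha_\bb .
\end{equation}
Hence $\sigma_\bb:=-\int_0^1\iota_\bb m_{s\bb}\,\dd s$ satisfies
$\dd\sigma_\bb=m_\bb-m_0$.

Let $\bar u$ be a canonical harmonic field for $\bar\ba$ with flux
$\bar\xi$. The form $h_0:=j(\bar u)-\alpha_0$ is co-closed and
$\dd h_0=m_0-\kappa\Vg$, so $h_0$ is smooth. Put
\[
 h_\bb:=h_0+\sigma_\bb-\dd\theta_\bb,\qquad J_\bb:=h_\bb+\alpha_\bb,
\]
where $\theta_\bb$ is the mean-zero solution of
$\dd^*\dd\theta_\bb=\dd^*\sigma_\bb$. Then $h_\bb$ is co-closed and is
smooth jointly in $\bb$ and the point of $M$. Moreover $\dd^*J_\bb=0$ and
$\dd J_\bb=\mu_\bb-\kappa\Vg$.

Up to an exact form, $J_\bb-J_0$ has compact support in the discs $U_k$,
and its differential is $\mu_\bb-\mu_0$. Any loop can be deformed off this
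support, so by Stokes' theorem all periods of $J_\bb-J_0$ lie in $2\pi\Z$.
Therefore $u_\bb:=\exp\big(i\int(J_\bb-J_0)\big)\bar u$ is a well-defined
unit field, smooth off a finite set, with $j(u_\bb)=J_\bb$. Since
$|Du_\bb|=|J_\bb|\in L^1$, it is a canonical harmonic field for $\bb$.
\end{step}

\begin{step}[The energy and its derivative]
For a constant $c$ that depends only on $\zeta$ and $n$,
\[
 \frac12\int_{N_r}|J_\bb|^2=Q(\bb)-\pi n\log r+c+o_r(1),\qquad
 Q(\bb):=\frac12\|h_\bb\|^2+\langle h_\bb,\alpha_\bb\rangle .
\]
The geodesic circle of radius $s$ about $b_k$ lies between the coordinate
circles of radii $(1\pm Cs)s/\lambda(b_k)$. So \eqref{Wdef} gives
\[
 W(\bb)=Q(\bb)+\pi\sum_k\log\lambda(b_k)+c,
\]
and \eqref{Wchart} follows. The substitution $z\mapsto z+b_k$ in the
integrals that contain $\alpha_\bb$ shows that $W$ and $\Xi$ are smooth.

By \eqref{cartan}, the form $\partial_v\sigma_\bb+\iota_vm_\bb$ is closed.
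It has compact support in the discs $U_k$, so it is exact. Thus
$\partial_vh_\bb=-\iota_vm_\bb$ up to an exact form. Exact forms are
orthogonal to $J_\bb$ and $h_\bb$, and \eqref{cartan} yields
\[
 \partial_vQ=\langle\partial_vh_\bb,J_\bb\rangle
 +\langle\partial_v\alpha_\bb,h_\bb\rangle
 =-\langle\iota_vm_\bb,\alpha_\bb\rangle-\langle\iota_v\mu_\bb,h_\bb\rangle .
\]
The first term on the right vanishes, because its integrand is odd in
$z-b_k$. Hence
\begin{equation}\label{gradW}
 (\nabla W(\bb),v)
 =\sum_k\big(\pi c_k-2\pi d_k\,h_\bb|_{b_k}(iv_k)\big).
\end{equation}
\end{step}

\begin{step}[The residue of the stress]
This is the computation of \cite[Chapters~VII and~VIII]{BBH}. On $N_r$ we
have $D_Xu_\bb=J_\bb(X)\,iu_\bb$. So $S_\eps(u_\bb)=S_\bb$, and
$(f_\eps(u_\bb),D_Xu_\bb)=0$ by \eqref{idcurrent}. By \eqref{idstress},
the left-hand side of \eqref{Wforce} equals
\[
 -\sum_k\int_{\partial B_r(b_k)}S_\bb(X,\nu)\,\dd s,
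\]
where $\nu$ is the outer unit normal of the disc. Both $S_\bb$ and
$\nu\,\dd s$ are conformally invariant, so we compute in the Euclidean
metric. For small $r$ we have $J_\bb=d_k\,i\nu/r+h_\bb$ on the circle,
whence
\[
 S_\bb(X,\nu)=-\frac{X\cdot\nu}{2r^2}-\frac{d_k}r\,h_\bb(iX)+O(1),\qquad
 X\cdot\nu=v_k\cdot\nu-c_kr .
\]
The integral over the circle tends to the $k$-th term of \eqref{gradW}.
\qedhere
\end{step}
\end{proof}

\subsection{The limit equation}\label{ssec:ode}

By Theorem~\ref{lattice} and Proposition~\ref{prop:W},
$\LL(\bb,\bd)=\Xi(\bb)+\LL_0$ for $\bb\in K$. Since $(\bar\ba,\bar\xi)$ was
arbitrary, the set
\[
 \mathscr N:=\{(\ba,\xi)\colon\ba\in\Conf,\ \xi\in\LL(\ba,\bd)\}
\]
is a closed submanifold of $\Conf\times\Harm$ that covers $\Conf$, and $W$
is smooth on it. By definition,
$\nabla_\ba W(\bar\ba,\bd,\bar\xi):=\nabla W(\bar\ba)$. Thus \eqref{ode} is
the gradient flow of $W/\pi$ on $\mathscr N$, for the metric lifted from
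$\Conf$. It has a unique maximal solution, which is smooth.

If $T^*<\infty$, this solution eventually leaves every compact subset of
$\mathscr N$. Now $W$ is non-increasing along it, and by
Theorem~\ref{lattice} the part of a sublevel set of $W$ that lies over a
compact subset of $\Conf$ is compact. So $\ba(t)$ eventually leaves every
compact subset of $\Conf$. This proves the first part of
Theorem~\ref{main}.

\section{Vortices: the stationary case}\label{sec:static}

We keep the notation of Section~\ref{sec:W}. All fields $u_\eps$ in this
section are of class $H^1$ and satisfy $|u_\eps|\le1$. For $\bb\in K$ and a
real number $\Sigma$, called the \emph{excess}, we write
$u_\eps\leadsto(\bb,\Sigma)$ if
\begin{gather*}
 \omega(u_\eps)\to\mu_\bb\quad\text{in }W^{-1,p}(M)
 \text{ for every }p\in(1,2),\\
 \PP j(u_\eps)\to\Xi(\bb),\qquad E_\eps(u_\eps)\to W(\bb)+\Sigma .
\end{gather*}
In this case $\Sigma\ge0$, by Theorem~\ref{gamma}.

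\subsection{Compactness and concentration}

We measure the distance from $(\bar\ba,\bar\xi)$ by
\[
 \rho(u):=\|\omega(u)-\mu_{\bar\ba}\|_{W^{-1,3/2}}+\|\PP j(u)-\bar\xi\| .
\]
This function is continuous on $H^1$, because $j$ is continuous from $H^1$
to $L^{3/2}$. The function $\bb\mapsto\rho(u_\bb)$ is continuous and
vanishes at $\bar\ba$. If $u_\eps\leadsto(\bb,\Sigma)$, then
$\rho(u_\eps)\to\rho(u_\bb)$. Fix $\ell>0$ such that every non-zero element
of $\LL_0$ has norm at least $\ell$.

\begin{lemma}\label{lem:compact}
There is $\delta\in(0,\ell/2)$ with the following property. If
$E_\eps(u_\eps)\le C$ and $\rho(u_\eps)\le\delta$, then
$u_\eps\leadsto(\bb,\Sigma)$ along a subsequence, for some $\bb\in K$ and
$\Sigma\ge0$.
\end{lemma}

\begin{proof}
Choose $s\in(0,1)$ such that $\|\Xi(\bb)-\bar\xi\|<\ell/2$ whenever all
$|b_k|\le s$. Take $0\le\psi_k\in C^\infty_c(B_s(\bar a_k))$ with
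$\psi_k(\bar a_k)=1$, and $\delta<\ell/2$ with
$\delta\|\psi_k\|_{W^{1,3}}<2\pi$ for all $k$. Let $\mu$ be a limit of
$\omega(u_\eps)$ given by Theorem~\ref{gamma}. Then
$|\int\psi_k\,\mu-2\pi d_k|<2\pi$, so $\mu$ has an atom
$b_k\in B_s(\bar a_k)$ with the sign of $d_k$. The total multiplicity is at
most $n$, so $\mu=\mu_\bb$. Along a further subsequence, the flux tends to
some $\xi\in\Xi(\bb)+\LL_0$, and $E_\eps(u_\eps)$ converges. Since
$\|\xi-\Xi(\bb)\|<\ell$, we have $\xi=\Xi(\bb)$.
\end{proof}

\begin{lemma}\label{lem:conc}
Suppose that $u_\eps\leadsto(\bb,\Sigma)$. Then $\int_MV_\eps(u_\eps)$ is
bounded,
\begin{equation}\label{conc}
 L^{-1}e_\eps(u_\eps)\,\Vg\rightharpoonup\pi\sum_k\delta_{b_k}
 \quad\text{as measures,}
\end{equation}
and, for $r\in(0,1]$ and a constant $C$ independent of $r$ and $\eps$,
\begin{equation}\label{core}
 \int_{B_r(b_k)}e_\eps(u_\eps)\ge\pi\log\frac{r\lambda(b_k)}\eps+\gamma
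 -C\int_{B_r(b_k)}|j(u_\eps)|-Cr-o(1).
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{dPF}, we compare the parameters $\eps$ and $2\eps$.
Theorem~\ref{gamma} gives $F_{2\eps}(u_\eps)\ge\pi nL-C$, so
$\frac34\int_MV_\eps(u_\eps)=F_\eps(u_\eps)-F_{2\eps}(u_\eps)$ is bounded.
In particular $|u_\eps|^2\to1$ in $L^2$.

In $U_k$ write $u_\eps=w_\eps\tau$, where $\tau:=\lambda^{-1}\partial_x$
and $w_\eps$ is complex-valued. The smooth form $A:=j(\tau)$ satisfies
$\dd A=-\kappa\Vg$, and $Du_\eps=(\dd w_\eps+iAw_\eps)\tau$. Hence
\begin{align*}
 \dd(\dd w_\eps,iw_\eps)&=\omega(u_\eps)+\dd\big((1-|u_\eps|^2)A\big),\\
 |Du_\eps|^2&=|\dd w_\eps|^2+2(A,j(u_\eps))-|u_\eps|^2|A|^2 .
\end{align*}
By the first identity, Theorem~\ref{disc} applies to $w_\eps$ on
$B_r(b_k)$. We use it with $\eps/\min_{\bar B_r(b_k)}\lambda$ in place of
$\eps$. The second identity and the conformal invariance of
$\int|\dd w_\eps|^2$ then give \eqref{core}.

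Since $\|j(u_\eps)\|\le C\sqrt L$, it follows that every weak limit of
$L^{-1}e_\eps(u_\eps)\Vg$ has mass at least $\pi$ at each $b_k$. Its total
mass is $\pi n$, which proves \eqref{conc}.
\end{proof}

\subsection{The force on the vortices}

\begin{prop}\label{prop:force}
Let $u_\eps$ be smooth, with $u_\eps\leadsto(\bb,\Sigma)$, and put
$f_\eps:=f_\eps(u_\eps)$. Suppose that $L\|f_\eps\|^2$ is bounded. Then,
for every smooth vector field $Y$,
\begin{gather}
 L^{-1}\|D_Yu_\eps\|^2\to\pi|Y(\bb)|^2,\label{equi}\\
 \limsup_{\eps\to0}\big|\langle f_\eps,D_Yu_\eps\rangle
 +(\nabla W(\bb),Y(\bb))\big|\le4C_0|Y(\bb)|\,\Sigma .\label{force}
\end{gather}
\end{prop}

\begin{proof}
\setcounter{step}{0}
We write $e_\eps$, $V_\eps$, $S_\eps$, $j_\eps$ for the quantities
associated with $u_\eps$, and $J:=J_\bb$. By \eqref{idcurrent},
$\|\dd^*j_\eps\|\le\|f_\eps\|\to0$. So \eqref{hodge}, applied to
$j_\eps-J$, gives
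\begin{equation}\label{jconv}
 j_\eps\to J\quad\text{in }L^{3/2}(M).
\end{equation}
Integrating \eqref{idstress}, we have for every smooth $X$
\begin{equation}\label{stress}
 \langle f_\eps,D_Xu_\eps\rangle
 =\int_M\big(S_\eps:DX+\kappa\,j_\eps(iX)\big).
\end{equation}

\begin{step}[Proof of \eqref{equi}]
This limit is known in greater generality \cite[Corollary~4]{SSprod}, but
here it follows directly from \eqref{stress}. Since $|S_\eps|\le4e_\eps$,
\eqref{conc} shows that every weak limit of $L^{-1}S_\eps\Vg$ has the form
$\sum_kT_k\delta_{b_k}$. The left-hand side of \eqref{stress} and its
curvature term are bounded. Dividing by $L$, we get
$\sum_kT_k:DX(b_k)=0$. The matrices $DX(b_k)$ are arbitrary, so all $T_k$
vanish. Now \eqref{equi} follows from \eqref{conc} and
$|D_Yu_\eps|^2=S_\eps(Y,Y)+e_\eps|Y|^2$.
\end{step}

\begin{step}[The stress away from the vortices]
Put $\tilde D_Xu_\eps:=D_Xu_\eps-J(X)\,iu_\eps$. The difference of the
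tensors $(D_\cdot u_\eps,D_\cdot u_\eps)$ and
$(\tilde D_\cdot u_\eps,\tilde D_\cdot u_\eps)$ is
\[
 J\otimes j_\eps+j_\eps\otimes J-|u_\eps|^2J\otimes J,
\]
which tends to $J\otimes J$ in $L^1(N_r)$ by \eqref{jconv}. Let
$\tilde e_\eps:=\frac12|\tilde Du_\eps|^2+V_\eps$. Up to terms that tend to
zero in $L^1(N_r)$, we obtain
\[
 \tilde e_\eps=e_\eps-\tfrac12|J|^2,\qquad
 S_\eps-S_\bb=(\tilde D_\cdot u_\eps,\tilde D_\cdot u_\eps)
 -\tilde e_\eps\,g .
\]
The last tensor has norm at most $4\tilde e_\eps$. Next, subtract the $n$
inequalities \eqref{core} from
$F_\eps(u_\eps)=\pi nL+n\gamma+W(\bb)+\Sigma+o(1)$. By \eqref{Wchart} and
\eqref{jconv}, this gives
\[
 \limsup_{\eps\to0}\int_{N_r}\Big(e_\eps-\frac12|J|^2\Big)\le\Sigma+o_r(1).
\]
Therefore
\begin{equation}\label{defect}
 \limsup_{\eps\to0}\int_{N_r}|S_\eps-S_\bb|\le4\Sigma+o_r(1).
\end{equation}
\end{step}

\begin{step}[Proof of \eqref{force}]
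Let $X$ be the field \eqref{Xdef} with $v=Y(\bb)$. Since $Y-X$ vanishes at
the vortices, \eqref{equi} gives
\[
 |\langle f_\eps,D_{Y-X}u_\eps\rangle|^2
 \le L\|f_\eps\|^2\cdot L^{-1}\|D_{Y-X}u_\eps\|^2\to0 .
\]
So we may replace $Y$ by $X$ and use \eqref{stress}.

For small $r$, the field $X$ is conformal in $B_r(b_k)$, that is, the
symmetric part of $DX$ is $\frac12(\dv X)\,g$ there. The trace of $S_\eps$
is $-2V_\eps$. By \eqref{Xprop},
\[
 |S_\eps:DX|=V_\eps\,|\dv X|\le Cr\,V_\eps\quad\text{in }B_r(b_k).
\]
By Lemma~\ref{lem:conc} and \eqref{jconv}, the discs therefore contribute
at most $o_r(1)+o(1)$ to \eqref{stress} in absolute value. By
\eqref{defect}, \eqref{jconv} and \eqref{Wforce}, the contribution of $N_r$
differs from $-(\nabla W(\bb),v)$ by at most
$4\Sigma\|DX\|_{L^\infty}+o_r(1)+o(1)$. Let $\eps\to0$ and then $r\to0$,
and use \eqref{Xprop}.
\qedhere
\end{step}
\end{proof}

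\section{Vortices: the dynamical case}

Let $(\ba,\xi)$ be the solution of \eqref{ode}, and let $u_\eps$ solve
\eqref{flow} with data that satisfy \eqref{data}. Then $|u_\eps|\le1$ and
$E_\eps(u_\eps(t))\le C$ for all $t\ge0$.

Fix $\bar t\in[0,T^*)$, and apply Sections~\ref{sec:W}
and~\ref{sec:static} with $(\bar\ba,\bar\xi):=(\ba(\bar t),\xi(\bar t))$.
Choose a compact interval $I$, a neighbourhood of $\bar t$ in $[0,T^*)$,
such that
\begin{equation}\label{interval}
 \ba(t)\in K,\qquad\xi(t)=\Xi(\ba(t)),\qquad
 \rho(u_{\ba(t)})\le\delta/2\qquad\text{for }t\in I.
\end{equation}

\subsection{The weighted energy}

Let $\partial$ denote the coordinate gradient on $K$, and $\partial_k$ its
component in the variable $b_k$. Put $\Lambda:=1+\max_K|\partial^2W|$.
Using a cut-off, choose a smooth function $\phi$ on $I\times M$ such that,
on $\{|z|\le2\}\subset U_k$,
\[
 \pi\phi(t,z)=\Lambda|z-a_k(t)|^2-\partial_kW(\ba(t))\cdot(z-a_k(t))
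 -\frac1nW(\ba(t)).
\]
For $t\in I$ and $\bb\in K$, set
\[
 Y_t:=\nabla\phi(t,\cdot),\qquad G(t,\bb):=W(\bb)+\pi\sum_k\phi(t,b_k).
\]
The Riemannian gradient of $G$ in $\bb$ is $\nabla G=\nabla W+\pi Y_t(\bb)$.

\begin{lemma}\label{lem:weight}
There is $C_1>0$ such that, for all $t\in I$ and $\bb\in K$,
\begin{gather}
 G(t,\ba(t))=0,\qquad G(t,\bb)\ge|\bb-\ba(t)|^2,\label{Gcoercive}\\
 \partial_tG(t,\bb)+(\nabla G(t,\bb),Y_t(\bb))\le C_1|\bb-\ba(t)|^2 .
 \label{Gtransport}
\end{gather}
\end{lemma}

\begin{proof}
Writing $\ba=\ba(t)$, we have
\[
 G=W(\bb)-W(\ba)-\partial W(\ba)\cdot(\bb-\ba)+\Lambda|\bb-\ba|^2 .
\]
Taylor's formula on the convex set $K$ gives \eqref{Gcoercive}. Moreover
$\nabla G=0$ at $\bb=\ba$, so $Y_t(\ba)=-\nabla W(\ba)/\pi=\ba'$ by
\eqref{ode}. The left-hand side of \eqref{Gtransport} is the sum of
\[
 \partial_tG+\ba'\cdot\partial G
 =\ba'\cdot\big(\partial W(\bb)-\partial W(\ba)
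 -\partial^2W(\ba)(\bb-\ba)\big)
\]
and $\partial G\cdot(Y_t(\bb)-\ba')$. The first is $O(|\bb-\ba|^2)$ by
Taylor's formula. So is the second, because both of its factors vanish at
$\bb=\ba$.
\end{proof}

For $t\in I$, define
\[
 H_\eps(t):=\int_M\Big(1+\frac\phi L\Big)e_\eps(u_\eps(t))-\pi nL-n\gamma .
\]
This function is continuous on $I$ and smooth for $t>0$. By
\eqref{idenergy}, with $f_\eps:=f_\eps(u_\eps)$,
\begin{equation}\label{Hprime}
 H_\eps'=\frac1L\int_M\partial_t\phi\,e_\eps(u_\eps)
 -\int_M(L+\phi)|f_\eps|^2+\langle f_\eps,D_{Y_t}u_\eps\rangle .
\end{equation}
If $t_\eps\to t$ in $I$ and $u_\eps(t_\eps)\leadsto(\bb,\Sigma)$, then
\eqref{conc} and \eqref{Gcoercive} give
\begin{equation}\label{Hlimit}
 \lim_{\eps\to0}H_\eps(t_\eps)=\Sigma+G(t,\bb)\ge\Sigma+|\bb-\ba(t)|^2 .
\end{equation}

\subsection{Vortex dynamics: Proof of Theorem~\ref{main}}

\begin{prop}\label{prop:local}
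Let $t_0<t_1$ belong to $I$, and suppose that
$u_\eps(t_0)\leadsto(\ba(t_0),0)$. Then $u_\eps(t_\eps)\leadsto(\ba(t),0)$
whenever $t_\eps\to t$ in $[t_0,t_1]$.
\end{prop}

\begin{proof}
\setcounter{step}{0}
By \eqref{interval}, $\rho(u_\eps(t_0))<\delta$ for small $\eps$. Let
$T_\eps\in(t_0,t_1]$ be the largest time such that
$\rho(u_\eps(\cdot))\le\delta$ on $[t_0,T_\eps]$. By continuity, either
$T_\eps=t_1$ or $\rho(u_\eps(T_\eps))=\delta$.

\begin{step}[The differential inequality]
Let $C_2:=C_1+4C_0\max_{I\times K}|Y_t(\bb)|$. We claim that
\begin{equation}\label{gronwall}
 \limsup_{\eps\to0}\ \sup_{(t_0,T_\eps)}\big(H_\eps'-C_2H_\eps\big)\le0 .
\end{equation}
Otherwise there are $\eta>0$, a sequence $\eps\to0$ and times
$t_\eps\in(t_0,T_\eps)$ such that
\begin{equation}\label{contra}
 H_\eps'(t_\eps)\ge C_2H_\eps(t_\eps)+\eta .
\end{equation}
By Lemma~\ref{lem:compact}, we may assume that $t_\eps\to t$ and
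$u_\eps(t_\eps)\leadsto(\bb,\Sigma)$. In the rest of this step, $u_\eps$
and $f_\eps$ are evaluated at time $t_\eps$.

By \eqref{Hlimit} and \eqref{contra}, $H_\eps'(t_\eps)$ is bounded below.
On the other hand, \eqref{Hprime} gives, for small $\eps$,
\[
 H_\eps'(t_\eps)\le C-\tfrac12L\|f_\eps\|^2+C\sqrt L\,\|f_\eps\| .
\]
So $L\|f_\eps\|^2$ is bounded, and Proposition~\ref{prop:force} applies.
It also follows that $\int_M\phi|f_\eps|^2\to0$ and that
$\|f_\eps\|\,\|Du_\eps\|$ is bounded. Hence we may replace $Y_{t_\eps}$ by
$Y:=Y_t$ in \eqref{Hprime}, at the cost of $o(1)$. By \eqref{conc}, the
first term in \eqref{Hprime} tends to $\partial_tG(t,\bb)$. Since
$\|\sqrt Lf_\eps-D_Yu_\eps/\sqrt L\|^2\ge0$, we find
\begin{align*}
 H_\eps'(t_\eps)
 &=\partial_tG(t,\bb)-L\|f_\eps\|^2+\langle f_\eps,D_Yu_\eps\rangle+o(1)\\
 &\le\partial_tG(t,\bb)+L^{-1}\|D_Yu_\eps\|^2
 -\langle f_\eps,D_Yu_\eps\rangle+o(1).
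\end{align*}
Now Proposition~\ref{prop:force}, \eqref{Gtransport} and \eqref{Hlimit}
give
\begin{align*}
 \limsup_{\eps\to0}H_\eps'(t_\eps)
 &\le\partial_tG(t,\bb)+\big(\pi Y(\bb)+\nabla W(\bb),Y(\bb)\big)
 +4C_0|Y(\bb)|\,\Sigma\\
 &\le C_2\big(|\bb-\ba(t)|^2+\Sigma\big)
 \le C_2\lim_{\eps\to0}H_\eps(t_\eps).
\end{align*}
This contradicts \eqref{contra}.
\end{step}

\begin{step}[Conclusion]
By \eqref{Hlimit} and \eqref{Gcoercive}, $H_\eps(t_0)\to0$. Gronwall's
lemma and \eqref{gronwall} give $\sup_{[t_0,T_\eps]}H_\eps\le o(1)$. Let
$t_\eps\in[t_0,T_\eps]$ tend to $t$. By Lemma~\ref{lem:compact}, every
subsequence has a further subsequence along which
$u_\eps(t_\eps)\leadsto(\bb,\Sigma)$ with $\Sigma\ge0$. Then \eqref{Hlimit}
forces $\bb=\ba(t)$ and $\Sigma=0$. Hence
$u_\eps(t_\eps)\leadsto(\ba(t),0)$.

Apply this to convergent subsequences of $T_\eps$. By \eqref{interval},
$\limsup_{\eps\to0}\rho(u_\eps(T_\eps))\le\delta/2$. So $T_\eps=t_1$ for
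small $\eps$, and the proposition follows.
\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertions about \eqref{ode} were proved in Section~\ref{ssec:ode}.
By \eqref{interval}, the relation $u_\eps(t)\leadsto(\ba(t),0)$ says exactly
that the three limits in the theorem hold at time $t$. In particular, it
does not depend on the charts. It holds at $t=0$ by \eqref{data},
\eqref{dataflux} and Theorem~\ref{gamma}.

Let $0<T<T^*$. By compactness, $[0,T]$ can be divided into finitely many
consecutive intervals, each contained in an interval $I$ as above. Apply
Proposition~\ref{prop:local} to them in turn. This gives the three limits
on $[0,T]$. They are uniform in $t$, because the limiting quantities are
continuous in $t$ and the proposition allows arbitrary sequences
$t_\eps\to t$.
\end{proof}

\begin{remark}[The initial flux]\label{rk:flux}
We show that \eqref{dataflux} is necessary. Suppose that \eqref{data} holds
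and \eqref{dataflux} fails. By Theorem~\ref{gamma}, along a subsequence
$\PP j(u_\eps^0)\to\xi'\in\LL(\ba^0,\bd)$ with $\|\xi'-\xi^0\|\ge\ell$.
Take $(\bar\ba,\bar\xi):=(\ba^0,\xi')$ in Sections~\ref{sec:W}
and~\ref{sec:static}, and let $T_\eps\in(0,\infty]$ be the first time at
which $\rho(u_\eps(\cdot))=\delta$.

Assume that $T_\eps\to0$ along a subsequence. By Lemma~\ref{lem:compact},
we may suppose that $u_\eps^0\leadsto(\ba^0,\Sigma_0)$ and
$u_\eps(T_\eps)\leadsto(\bb,\Sigma)$. The energy loss
$\int_0^{T_\eps}L\|f_\eps\|^2\,\dd t$ is then bounded. By
\eqref{idenergy}, for every $\psi\in C^\infty(M)$ the quantity
$L^{-1}\int_M\psi\,e_\eps(u_\eps)$ changes by $O(L^{-1}+\sqrt{T_\eps})$ on
$[0,T_\eps]$. So $\bb=\ba^0$ by \eqref{conc}, and
$\rho(u_\eps(T_\eps))\to0$, which is absurd. Thus the flux stays within
$\delta<\ell/2$ of $\xi'$ on a fixed time interval. It cannot converge
there to a continuous curve that starts at $\xi^0$.

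Such data exist whenever $\LL(\ba^0,\bd)$ has an element of smaller norm
than $\xi^0$. The recovery sequence of \cite[Theorem~2.5]{IJ} for that
element satisfies \eqref{data} by Theorem~\ref{lattice}, and it violates
\eqref{dataflux} by Theorem~\ref{gamma}.
\end{remark}

\appendix
\section{Integration by parts}\label{app}

Fix a point of $M$ and an orthonormal frame $\{\tau_1,\tau_2\}$ whose
covariant derivatives vanish there. We write $D_l:=D_{\tau_l}$ and sum over
$l$. Since $i$ is parallel and skew,
\[
 \dd^*j(u)=-(\Delta_gu,iu)-(D_lu,iD_lu)=(f_\eps(u),iu),
\]
which is \eqref{idcurrent}.

The curvature tensor of a surface is $R(Y,X)u=\kappa\,(Y,iX)\,iu$. At the
chosen point, this gives
\[
 D_lD_Xu=D_XD_lu+D_{D_lX}u+\kappa\,(\tau_l,iX)\,iu .
\]
Therefore
\begin{align*}
 \dv(D_Xu,D_\cdot u)&=(D_Xu,\Delta_gu)+\tfrac12X(|Du|^2)
 +(D_{D_lX}u,D_lu)+\kappa\,j(u)(iX),\\
 \dv(e_\eps(u)X)&=\tfrac12X(|Du|^2)+\eps^{-2}(|u|^2-1)(u,D_Xu)
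 +e_\eps(u)\dv X .
\end{align*}
The difference of these two lines is \eqref{idstress}.

Finally,
$\partial_te_\eps(u)=\dv(\partial_tu,D_\cdot u)+(f_\eps(u),\partial_tu)$.
Multiplying by $\psi$, integrating by parts and inserting
$\partial_tu=-Lf_\eps(u)$ gives \eqref{idenergy}.

\end{document}
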